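\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\R}{\mathbb R}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newtheorem{MainCor}[Main]{Corollary}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\numberwithin{equation}{section}

\title{On the Leaf Spaces of Equidistant Decompositions of Euclidean Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

This paper determines the leaf spaces of all equidistant decompositions of Euclidean space in terms of those of round spheres. Nothing is assumed about the regularity of the leaves.

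An \emph{equidistant decomposition} of $\R^n$ is a partition into closed sets, the \emph{leaves}, such that the distance from a point to a leaf depends only on the leaf through that point. The leaves form a metric space $Y$, and the projection $P\colon\R^n\to Y$ is a submetry. Every submetry from $\R^n$ arises in this way. Leaves may be disconnected and need not be manifolds; the distance function from any closed convex set without interior points is an example.

For smooth connected leaves there is a global theory. Gromoll and Walschap \cite{GW1,GW2}, with a gap closed by Speran\c ca and Weil \cite{SW}, showed that metric fibrations of $\R^n$ are given by screw motions about an affine leaf. Boltner \cite{Bol} admitted singular leaves. He proved that a compact leaf space is a point, deduced the existence of an affine leaf, and obtained a description by screw motions under additional homogeneity assumptions.

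These arguments follow horizontal lines for infinite time. For a general submetry this is impossible, because a horizontal line may cease to be horizontal. The conclusions fail as well. Let $\phi(t)=\dist(t,2\mathbb Z)$, and define $P\colon\R^2\to[0,1]$ as $\phi(|p|)$ on the upper half plane and as $\phi(1+|p-(1,0)|)$ on the lower one. This is a submetry onto a compact space whose leaves are connected spirals, none of them convex. It belongs to Sukhorebska's recent classification of the equidistant decompositions of the plane \cite{Suk}. In higher dimensions the local theory is due to Kapovitch and Lytchak \cite{KL} and to Lytchak and Wilking \cite{LW}; we know of no global classification in the literature.

We show that the leaf space is nevertheless as rigid as one could hope. Write $C\Sigma$ for the Euclidean cone over $\Sigma$, which is a point if $\Sigma$ is empty. A continuous homomorphism $\psi\colon\R^k\to\Isom(\Sigma)$ defines an action of $\R^k$ on $\R^k\times C\Sigma$ by \emph{screw motions},
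\[
u\cdot(w,c)=(w+u,\psi_{-u}\,c).
\]

\begin{Main}\label{A}
A metric space $Y$ is the base of a submetry from a Euclidean space if and only if there are integers $j,k\ge0$, a submetry from a round sphere onto a space $\Sigma$, a continuous homomorphism $\psi\colon\R^k\to\Isom(\Sigma)$, and a submetry with discrete fibres
\[
\R^j\times\bigl((\R^k\times C\Sigma)/\R^k\bigr)\longrightarrow Y .
\]
More precisely, every submetry $P\colon\R^n\to Y$ has a limit of translates whose restriction to a subspace $\R^j\times\R^k\times\R^m$ is the composition of the cone over a submetry $S^{m-1}\to\Sigma$, the quotient by screw motions, and such a discrete submetry.
\end{Main}

The spirals show that $P$ itself need not be of this form. What remains of the affine leaf is the following.

\begin{Main}\label{B}
Every submetry $P\colon\R^n\to Y$ has a closed convex union of leaves $K$ such that $P(K)$ is a compact flat orbifold and the homotheties along the normal rays of $K$ map leaves to leaves. If $Y$ is compact, then $Y$ is the quotient of a Euclidean space by a crystallographic group.
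\end{Main}

Spheres and planes carry non-smooth equidistant decompositions. Tori do not.

\begin{MainCor}\label{C}
The leaves of any equidistant decomposition of a closed flat manifold lift to the orbits of a closed group of Euclidean motions. They are totally geodesic submanifolds.
\end{MainCor}

A submetry is \emph{transnormal} if all its leaves are manifolds. The first question in \cite[\S1.3]{KL} asks whether every base of a submetry from a round sphere is also the base of a transnormal one. Euclidean space adds no new difficulty to this problem.

\begin{MainCor}\label{D}
If the space $\Sigma$ in Theorem~\ref{A} is the base of a transnormal submetry from a round sphere, then $Y$ is the base of a transnormal submetry from a Euclidean space.
\end{MainCor}

The paper is arranged as follows.

\textsc{Section 1} collects the known local theory.

\textsc{Section 2} treats compact leaf spaces. Its main point is that a horizontal line can only break down at a focal hyperplane whose reflection permutes the constant focal hyperplanes. This is a measure theoretic relative of Terng's Coxeter group of an isoparametric submanifold \cite{Ter}. The reflections generate a finite group, so a definite proportion of the horizontal rays survives forever. The leaves flatten out along these rays, as they do in \cite[\S2.2]{Bol}.

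\textsc{Section 3} constructs the set $K$, starting from Boltner's version of the soul construction of Cheeger and Gromoll \cite{CG}.

In \textsc{Section 4} we show that $P$ induces an equidistant decomposition on every parallel copy of $K$, and that these are linear when $P$ is recurrent.

\textsc{Section 5} compares the parallel copies and produces the screw motions.

\section{Preliminaries}

Let $P\colon\R^n\to Y$ be a submetry. The following basic facts are in \cite[\S\S2--3]{KL}. The space $Y$ is an Alexandrov space of nonnegative curvature, so its geodesics do not branch. Shortest paths in $Y$ lift to straight segments, called \emph{horizontal}, through any point above them. A sequence of pointed submetries from $\R^n$ subconverges to a submetry; the leaves converge to leaves, and the dimension of the base does not increase. A \emph{limit of translates} of $P$ is a locally uniform limit of maps $P(\,\cdot+v_i)$ into $Y$. It is again a submetry onto $Y$.

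\begin{Lem}\label{split}
A submetry $\R^n\to\R^j\times B$ is the product of an isometry $J\to\R^j$ and a submetry $J^\perp\to B$, for some subspace $J\subset\R^n$.
\end{Lem}

\begin{proof}
Each of the first $j$ coordinates is a $1$-Lipschitz function which has slope one along some line, so it is affine. The lifts of the coordinate lines are parallel to the gradients of these functions, and the $B$-component is constant along them.
\end{proof}

The codimension one strata of $Y$ will be called \emph{walls}.

\begin{Thm}\label{known}
\begin{enumerate}[(a)]
\item \textup{\cite[Thms.~1.1, 1.3 and \S\S5--7]{KL}} Let $y\in Y$ and $F=P^{-1}(y)$. There is $r>0$ such that $F$ has reach at least $r$ and the following holds at all $z\in F$. The differential $d_zP\colon\R^n\to T_yY$ is a homogeneous submetry, whose fibre over the apex is the convex cone $T_zF$. For $v$ in the polar cone $N_z$ of $T_zF$ with $|v|\le r$ we have $P(z+v)=\exp_y(d_zP(v))$.
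\item \textup{\cite[Thm.~1.2]{KL}, \cite[Thm.~1.2]{LW}} The regular part $Y_\reg$ is an open dense smooth Riemannian manifold, over which $P$ is a $C^{1,1}$ Riemannian submersion.
\item \textup{\cite[Thm.~1.3]{LW}} Near a wall, $Y$ is a smooth Riemannian manifold with totally geodesic boundary. More precisely, as proved there, it is a smooth Riemannian orbifold.
\item \textup{\cite{KL,LW}} For almost every unit vector $\xi$ tangent to $Y_\reg$, the geodesic $\gamma_\xi$, continued by reflection at the walls, exists for all times and meets no other stratum. This flow preserves the Liouville measure.
\item \textup{\cite[Thm.~10.1]{Lyt1}, \cite{Lyt2}} The connected components of the leaves form an equidistant decomposition. Thus $P=P_1\circ P_0$, where the submetry $P_0$ has connected fibres and the submetry $P_1$ has discrete fibres.
\item \textup{\cite{Lan}} If the leaves are discrete, then $Y$ is a Riemannian orbifold and $P$ is its universal covering.
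\end{enumerate}
\end{Thm}

Vectors as in (d) will be called \emph{typical}. Note that (f) applies whenever $\dim Y=n$. In that case every leaf is the image of a nearby discrete regular leaf under the foot point projection. So it is a countable set of positive reach, hence discrete.

\begin{Lem}\label{lip}
Let $F\subset\R^n$ be closed with reach at least $r>0$, and let $T(z)$ be the linear span of $T_zF$. Then $F$ is a countable union of Borel sets on each of which $z\mapsto T(z)$ is Lipschitz.
\end{Lem}

\begin{proof}
By \cite[4.8, 4.18]{Fed}, we have $\dist(q-z,T(z))\le|q-z|^2/2r$ for $q,z\in F$, and $\dist(z+su,F)=o(s)$ for $u\in T_zF$. Hence $F$ is covered by countably many Borel sets $F_i$ of the following kind. There are independent vectors $e_1,\dots,e_d$, a number $\delta$ that is small compared with this frame, and $s_0\ge\operatorname{diam}F_i$, such that for all $z\in F_i$ we have $\dim T(z)=d$, and $F$ meets each ball $B_{\delta s}(z+se_a)$ with $0<s\le s_0$.

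Given $z\neq z'$ in $F_i$, put $s=|z-z'|$ and choose $q_a\in F$ in these balls. The vectors $(q_a-z)/s$ are uniformly independent. They are within $O(s)$ of $T(z)$, and also of $T(z')$, since $q_a-z'$ and $z-z'$ are within $O(s^2)$ of $T(z')$. So the two spaces are within $O(s)$ of each other.
\end{proof}

\section{Compact Leaf Spaces}

In this section $P\colon\R^n\to B$ is a submetry onto a compact space of dimension $c\ge1$, and $\ell=n-c$.

For $b\in B_\reg$ let $L_b=P^{-1}(b)$. A vector $\xi\in T_bB$ lifts to a locally Lipschitz \emph{basic field} $x\mapsto\xi(x)$ along $L_b$, with values in the normal spaces $H_x$. At almost every $x\in L_b$ the basic fields are differentiable. We call such points \emph{smooth} and write
\[
d\xi=-S_\xi-O_\xi^*,
\]
where $S_\xi$ is a symmetric endomorphism of $T_xL_b$ and $O_\xi^*\colon T_xL_b\to H_x$. Both depend linearly on $\xi$.

\subsection{Flatness}

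That one smooth point determines the metric of the base nearby was observed in \cite{LW}. In Euclidean space the resulting formula is rational.

\begin{Prop}\label{flat}
$B_\reg$ is flat, and $O_\xi=0$ at all smooth points.
\end{Prop}

\begin{proof}
Let $x\in L_b$ be smooth. For small $\xi$ we have $P(q+\xi(q))=\exp_b\xi$ for $q\in L_b$. Differentiating in $q$, we find that the vertical space at $x+\xi(x)$ is the image of $I-S_\xi-O_\xi^*$. So the horizontal space consists of the vectors $h+(I-S_\xi)^{-1}O_\xi h$ with $h\in H_x$. The inverse of the metric in normal coordinates at $b$ is therefore
\begin{equation}\label{metric}
g^{-1}(\xi)=I+O_\xi^*(I-S_\xi)^{-2}O_\xi .
\end{equation}

Let $\xi$ be typical and $\varrho(t)=\Ric(\dot\gamma_\xi(t),\dot\gamma_\xi(t))$. Applying \eqref{metric} at every regular point of $\gamma_\xi$ shows that $\varrho$ is a rational function between consecutive wall times. By Theorem~\ref{known}(c) it is smooth across these times. Hence it is a single rational function on $[0,\infty)$.

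Let $G(t)$ be the restriction of $t^2g(t\xi)$ to $\xi^\perp$, with $g$ defined by \eqref{metric}. The Riccati equation gives
\[
\varrho=-\tfrac12(\log\det G)''-\tfrac14\tr\bigl((G^{-1}G')^2\bigr)
\]
for small $t$, and so as an identity of rational functions. For large $t$ the matrix $G(t)$ is positive definite, so the trace is nonnegative. The first term is $O(t^{-2})$. Thus $\limsup_{t\to\infty}\varrho(t)\le0$.

By Poincar\'e recurrence, $\Ric(\xi,\xi)\le0$ for almost all $\xi$. Since the sectional curvature is nonnegative, it vanishes. Then $g=I$ in \eqref{metric}, which forces $O_\xi=0$.
\end{proof}

It follows that the horizontal space is constant along horizontal segments over $B_\reg$. At a smooth point the differential of $x\mapsto x+\xi(x)$ is the endomorphism $I-S_\xi$ of $T_xL_b$. Put
\[
\chi_x(\xi)=\det(I-S_\xi).
\]
We call an affine hyperplane of $T_bB$ \emph{focal at $x$} if $\chi_x$ vanishes on it. There are at most $\ell$ of these, and none contains the origin.

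\subsection{Where Horizontal Lines End}

Let $y$ be a point of a wall, $F=P^{-1}(y)$ and $z\in F$. We identify a neighbourhood of $y$ with a half ball in $\R^{c-1}\times[0,\infty)$.

By Lemma~\ref{split}, $d_zP$ is the product of an isometry $H_z^0\to\R^{c-1}$ and the distance function from $T_zF$ in $(H^0_z)^\perp$. So $N_z=H^0_z\oplus N_z'$, where $N'_z$ is the polar cone of $T_zF$ in $(H^0_z)^\perp$. As a fibre of a submetry onto $[0,\infty)$, the cone $T_zF$ has no interior in $(H^0_z)^\perp$. Therefore $N_z'$ \emph{contains a line}. For unit $\nu\in N_z'$ and small $\zeta\in H^0_z$ and $s\ge0$ we have
\begin{equation}\label{wall}
P(z+\zeta+s\nu)=(\zeta,s).
\end{equation}

For typical $\xi\in T_bB$ and $x\in L_b$ put
\[
\tau(x,\xi)=\sup\{t\ge0 : P(x+t'\xi(x))=\gamma_\xi(t')\text{ for }0\le t'\le t\}.
\]
Suppose that the line reaches a point $z$ over a wall with velocity $\zeta-s\nu$, where $s>0$ and $\nu\in N_z'$. If $-\nu\in N_z'$, then by \eqref{wall} the line continues to cover $\gamma_\xi$, and the horizontal space is the same on both sides. So \emph{if $\tau(x,\xi)$ is finite, it is a wall time, and there $-\nu\notin N_z'$.}

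Unfolding $\gamma_\xi$ to the ray $t\xi$ in $T_bB$ turns the wall met at time $t$ into an affine hyperplane through $t\xi$.

\begin{Lem}\label{reflect}
Let $\xi$ be typical, let $t$ be a wall time with unfolded wall $h\subset T_bB$, and let $h_1\subset T_bB$ be any affine hyperplane. Then for almost all $x\in L_b$ with $\tau(x,\xi)=t$ the hyperplane $h$ is focal at $x$, and if $h_1$ is focal at $x$, so is its mirror image in $h$.
\end{Lem}

\begin{proof}
\textbf{Part 1.} We first move next to the wall. Use coordinates $(\zeta,s)$ at $y=\gamma_\xi(t)$ as above, and by unfolding also on $T_bB$, so that $h=\{s=0\}$. Fix a small $\eps>0$. Let $L'$ be the leaf over $(0,\eps)$, and let $\eta\in T_bB$ be the point with these coordinates.

The map $x\mapsto x'=x+\eta(x)$ sends the set $\{\tau(\cdot,\xi)=t\}$ into $L'$ and preserves the values of all basic fields. Its inverse is $x'\mapsto x'-\eta(x')$, so it is locally bi-Lipschitz. By the chain rule at density points, $\chi_x(\eta+\cdot)$ is a nonzero multiple of $\chi_{x'}$ for almost all $x$. Hence it suffices to work on $L'$.

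By \eqref{wall}, $L'$ consists of the points $x=z+\eps\nu$ with $z\in F$ and unit $\nu\in N'_z$. Here $\nu$ and the vectors $\zeta\in H^0_z$ are basic fields. So $z,\nu,\zeta$ are locally Lipschitz functions of $x$. In our coordinates, $\chi_x$ becomes the determinant of
\[
A_x(\zeta,s)=d_x(z+\zeta+s\nu)\colon T_xL'\to T_xL' .
\]
We have to consider the set of $x\in L'$ with $-\nu\notin N'_z$.

\textbf{Part 2.} We construct arcs in $L'$. By Lemma~\ref{lip} this set is a countable union of bounded Borel pieces, on each of which $T(z)$ is Lipschitz and some fixed vector has a nonzero component $m$ orthogonal to $T(z)\oplus H_z^0$. Fix a piece. On it $m$ is Lipschitz and $\pm m\in N'_z$. Since $-\nu\notin N_z'$, the vectors $\nu$ and $m$ are independent. For $\sigma\in\R$ put
\[
\nu_\sigma=\frac{\nu+\sigma m}{|\nu+\sigma m|}\in N'_z,\qquad G_\sigma(x)=z+\eps\nu_\sigma\in L'.
\]
Along the arc $\sigma\mapsto G_\sigma(x)$ the functions $z$ and $\zeta$ are constant, and $\nu(G_\sigma x)=\nu_\sigma(x)$. So at a smooth point of the arc, its tangent vector is an eigenvector of $A(\zeta,s)$ with eigenvalue $s/\eps$. In particular $h$ is focal.

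Let $E$ be the set of smooth points of the piece at which $h_1$ is focal. We claim that for almost every $x\in E$ the set of $\sigma$ with $G_\sigma x\in E$ has positive measure. Otherwise there is a compact set $C\subset E$ of positive measure on which this fails. By Fubini's theorem, $C\cap G_\sigma^{-1}(C)$ is then a null set for almost all $\sigma$. But as $\sigma\to0$, the map $G_\sigma|_C$ tends to the inclusion in the Lipschitz norm. So $G_\sigma(C)$ has nearly the measure of $C$ and lies in an arbitrarily small neighbourhood of $C$. It therefore meets $C$ in a set of positive measure, a contradiction.

\textbf{Part 3.} Extend $m$ to a Lipschitz map on $L'$. Take $x\in E$ as in the claim which is also a density point of $E$ and a point of differentiability of $m$. Let $V$ be the orthogonal complement of $H^0_z\oplus\operatorname{span}(\nu,m)$ at $x$. It is the complement of the arc direction in $T_{x'}L'$ for every $x'=G_\sigma x$. Define a polynomial on $\R^{c-1}\times\operatorname{span}(\nu(x),m(x))$ by
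\[
\Delta\bigl(\zeta,\,a\nu(x)+a'm(x)\bigr)=\det\bigl(\pr_V\circ\, d_x(z+\zeta+a\nu+a'm)|_V\bigr).
\]

If $x'=G_\sigma x$ is smooth, the chain rule gives
\[
d_x(z+\zeta+s\nu_\sigma)=A_{x'}(\zeta,s)\circ d_xG_\sigma .
\]
We restrict to $V$ and project to $V$. This kills the derivative of the normalizing factor in $\nu_\sigma$. Since the arc direction is an eigenvector of $A_{x'}$, we obtain
\begin{equation}\label{arc}
\frac s\eps\,\Delta(\zeta,s\nu_\sigma(x))=\det A_{x'}(\zeta,s)\cdot\det\bigl(\pr_V\circ\, d_xG_\sigma|_V\bigr).
\end{equation}

Now let $(\zeta,s)\in h_1$ with $s\ne0$; we may assume $h_1\neq h$, so these points are dense in $h_1$. By \eqref{arc}, $\Delta(\zeta,\cdot)$ vanishes at infinitely many points of the circle of radius $|s|$. So it vanishes on the whole circle, in particular at $-s\nu(x)$. Now \eqref{arc} with $\sigma=0$ gives $\det A_x(\zeta,-s)=0$.
\end{proof}

\begin{Prop}\label{rays}
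For almost all $b\in B_\reg$ and almost all $x\in L_b$, the unit vectors $\xi$ with $\tau(x,\xi)=\infty$ make up at least the fraction $\alpha=1/(2\ell)!$ of the unit sphere of $T_bB$.
\end{Prop}

\begin{proof}
Let $b$ be such that almost all unit vectors at $b$ are typical. The unfolded walls do not change under small variations of the direction. So they belong to a countable family $\mathcal H$ of hyperplanes in $T_bB$, which we may take to be closed under reflection in its members.

For smooth $x$ let $\mathcal F$ be the finite set of members of $\mathcal H$ that are focal at $x$. Let $\mathcal M\subset\mathcal F$ consist of those whose reflection preserves $\mathcal F$. By Lemma~\ref{reflect} and Fubini's theorem, for almost all $x$ and almost all $\xi$, either $\tau(x,\xi)=\infty$ or the point $\tau(x,\xi)\xi$ lies on a member of $\mathcal M$.

The group generated by the reflections in $\mathcal M$ preserves $\mathcal M$. It acts faithfully on the set of half spaces bounded by members of $\mathcal M$, of which there are at most $2\ell$. So it is finite, of order at most $(2\ell)!$, and has a fixed point. Its chambers are therefore translates of cones, each of relative solid angle at least $\alpha$. The origin lies on no member of $\mathcal M$. A ray from the origin in a direction of the cone of its chamber never meets one.
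\end{proof}

\subsection{Flat Limits}

\begin{Prop}\label{limit}
Some limit of translates of $P$ is invariant under the translations in an $\ell$-dimensional subspace $W$.
\end{Prop}

\begin{proof}
We may assume $\ell\geq1$. Let $B_R$ denote the ball of radius $R$ about $0\in\R^n$. For $\delta>0$ and typical $\xi\in T_bB$ put
\[
\mathcal A(\xi)=\{x\in L_b : \tau(x,\xi)=\infty,\ \|S_\xi(x)\|\ge\delta\}.
\]
If $\gamma_\xi(t)$ is regular, then $x\mapsto x+t\xi(x)$ maps $\mathcal A(\xi)$ into $L_{\gamma_\xi(t)}$. It is injective, because the horizontal lift of $\dot\gamma_\xi(t)$ at the end point determines the line. The area formula gives
\[
\int_{\mathcal A(\xi)\cap B_R}|\chi_x(t\xi)|\,dx\le\vol\bigl(L_{\gamma_\xi(t)}\cap B_{R+t}\bigr).
\]

The polynomial $\chi_x(t\xi)=\prod_i(1-t\lambda_i)$ has real $\lambda_i$ with $\max|\lambda_i|\ge\delta$. All norms on the polynomials of degree at most $\ell$ are equivalent, so $\int_0^T|\chi_x(t\xi)|\,dt\ge c_1\delta T^2$, with $c_1>0$ depending only on $\ell$. Integrate over $t\in[0,T]$ and over $\xi$. By the invariance of the Liouville measure and the coarea formula,
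\[
c_1\delta T^2\int\vol(\mathcal A(\xi)\cap B_R)\,d\xi\le c_2\,T\vol B_{R+T}.
\]
Letting first $R$ and then $T$ tend to infinity shows that the integral is $o(R^n)$.

Let $\delta'>0$. If $\delta$ is small enough, then at any point with $\|S\|\ge\delta'$ the inequality $\|S_\xi\|\ge\delta$ holds outside a fraction $\alpha/2$ of the unit vectors $\xi$. So Proposition~\ref{rays} shows that the regular points with $\|S\|\ge\delta'$ have density zero in $\R^n$.

Let $U$ be a small ball with closure in $B_\reg$. Over $U$ the tensor $S$ is bounded, because the leaves have uniformly positive reach. By averaging we find $v_i\in\R^n$ such that the integral of $\|S\|$ over $P^{-1}(U)\cap(v_i+B_i)$ tends to zero. Let $P_\infty$ be a limit of the maps $P(\,\cdot+v_i)$. Over $U$ the horizontal distributions converge locally uniformly. Their derivatives are bounded by a multiple of $\|S\|$, since $O=0$. So the horizontal distribution of $P_\infty$ is locally constant over $U$.

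Choose $b\in U$ at which almost all directions are typical. Then a component $L$ of $P_\infty^{-1}(b)$ is an affine space, parallel to some $\ell$-dimensional subspace $W$, and the basic fields are constant along $L$.

Let $\xi$ be typical, and suppose that the lines $x+t\xi$, $x\in L$, cover $\gamma_\xi$ up to a wall time. At their end points $T_zF$ contains $W$ and has no interior in the $(\ell+1)$-dimensional space $(H^0_z)^\perp$. Thus $T_zF=W$, the cone $N_z'$ is a line, and all these lines continue. Hence $P_\infty(x+t\xi)=\gamma_\xi(t)$ for all $x\in L$ and $t\geq0$. These points are dense in $\R^n$, so $P_\infty$ is $W$-invariant.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C}]
The lifted submetry is invariant under a lattice, so each limit of translates is itself a translate. By Proposition~\ref{limit} it is $W$-invariant. Now apply Theorem~\ref{known}(f) on $W^\perp$.
\end{proof}

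\section{A Soul Construction}

Now let $P\colon\R^n\to Y$ be arbitrary. For a ray $\rho$ in $Y$ put
\[
\beta_\rho(p)=\sup_t\bigl(t-d(P(p),\rho(t))\bigr)=\sup_\sigma\ \ip{p-\sigma(0)}{\dot\sigma(0)},
\]
where $\sigma$ runs through the horizontal lifts of $\rho$. The two expressions agree because every point over $\rho(t)$ lies on such a lift. So $\beta_\rho$ is convex and constant on the leaves.

As in \cite[\S2.1]{Bol}, intersect the sets $\{\beta_\rho\le0\}$ over all rays from a fixed point $y_0$. This gives a nonempty closed convex union of leaves. Its image is convex and contains no ray from $y_0$, so it is compact.

Boltner continues by moving inward from the relative boundary. Here that boundary need not be a union of leaves. Instead we choose, by Zorn's lemma, a \emph{minimal} nonempty closed convex union of leaves $K$ with compact image $Y_0=P(K)$.

Let $N$ be the orthogonal complement of the affine hull of $K$. Every point of $\R^n$ is uniquely of the form $x+v$, with $x\in K$ and $v$ normal to $K$ at $x$. Vectors in $N$ are normal at all points of $K$. A \emph{normal ray} in $Y$ is a ray $\rho$ with $d(\rho(t),Y_0)=t$. The rays $x+tv$ with unit normal $v$ are precisely the lifts of the normal rays.

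The following is the analogue of Molino's homothety lemma \cite{Mol}.

\begin{Lem}\label{homothety}
If $v,v'$ are normal at $x,x'\in K$ and $P(x+v)=P(x'+v')$, then $P(x+tv)=P(x'+tv')$ for all $t\ge0$.
\end{Lem}

\begin{proof}
We have $|v|=|v'|$, and we may assume $v\ne0$. The two normal rays meet at $t=1$. Following one of them up to this point and the other one afterwards gives again a normal ray. As geodesics do not branch, they coincide.
\end{proof}

\begin{Lem}\label{strip}
For every normal ray $\rho$ and every $q\in Y_0$,
\begin{equation}\label{dagger}
d(q,\rho(t))^2\le d(q,\rho(0))^2+t^2 .
\end{equation}
\end{Lem}

\begin{proof}
On $K$ we have $\beta_\rho\le0$, with equality over $\rho(0)$. The minimum set of $\beta_\rho|_K$ is a convex union of leaves. By minimality, $\beta_\rho=0$ on $K$.

Let $x$ be a relative interior point of $K$. There are lifts $x_i+tv_i$ of $\rho$ with $\ip{x-x_i}{v_i}\to0$. Since $K$ contains a ball about $x$ in its affine hull, $\dist(v_i,N)\to0$. Choose $x_i'\in K$ over $q$ with $|x_i'-x_i|=d(q,\rho(0))$. Then $\ip{x_i'-x_i}{v_i}\to0$, and the inequality $d(q,\rho(t))\le|x'_i-x_i-tv_i|$ gives \eqref{dagger} in the limit.
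\end{proof}

\subsection*{Normalization}

Consider the limits of translates of $P$ by vectors in $K$. For each of them the preimage of $Y_0$ is convex, being a limit of convex sets. So Lemma~\ref{homothety} remains valid. So does \eqref{dagger}, which is a statement about $Y$ alone. Minimality of $K$ will not be used again.

Replace $P$ by such a limit for which $K$ contains an affine subspace of the largest possible dimension. Then every ray in $K$ extends to a line in $K$, for otherwise translating along the ray would increase this dimension. So, after moving the origin,
\[
\R^n=Z\oplus E\oplus N,\qquad K=Z\times K_1 .
\]
Here the sum is orthogonal, and $K_1\subset E$ is compact and convex with $0$ in its interior. The case $E=0$ is allowed.

The closure of the set of $Z$-translates of $P$ is compact. We replace $P$ once more, by an element of a minimal closed $Z$-invariant subset. This does not change $K$. By the standard properties of minimal sets \cite{GH}, $P$ is now \emph{recurrent} in the following sense:
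\begin{enumerate}
\item[(R1)] $P$ is a limit of $Z$-translates of every limit of its $Z$-translates.
\item[(R2)] For each compact set and each $\eta>0$, the $v\in Z$ for which $P(\,\cdot+v)$ is $\eta$-close to $P$ on that set meet every sufficiently large ball in $Z$.
\end{enumerate}

\begin{Lem}\label{inN}
Every normal ray has a lift $x+tv$ with $v\in N$ and $|x|\le\operatorname{diam}Y_0$. In particular, $N=0$ implies $K=Z=\R^n$.
\end{Lem}

\begin{proof}
Let $x+v$ be a point over $\rho(1)$ closest to the origin. By \eqref{dagger},
\[
|x|^2+2\ip xv\le d(P(0),\rho(0))^2\le|x|^2 .
\]
As $v$ is normal at $x$, we have $\ip xv\ge0$. So equality holds throughout and $\ip xv=0$. Then $v$ is also normal at the relative interior point $0$, which means $v\in N$. If $K\ne\R^n$ there is a normal ray, so $N\ne0$.
\end{proof}

\section{The Induced Decompositions Parallel to the Soul}

For $y\in N$ define $f_y\colon K\to Y$ by $f_y(x)=P(x+y)$. The set $K+y$ is in general neither a union of leaves nor horizontal. It still inherits an equidistant decomposition, as one sees by moving far away from $K$.

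\begin{Lem}\label{lift}
Let $v$ be normal at $x$, let $v'$ be normal at both $x'$ and $x''$, and let $P(x+v)=P(x'+v')$. Then there is $\bar x\in K$ at which $v$ is normal, such that
\[
P(\bar x+v)=P(x''+v'),\qquad|\bar x-x|\le|x''-x'| .
\]
\end{Lem}

\begin{proof}
By Lemma~\ref{homothety}, $P(x+rv)=P(x'+rv')$ for all $r>0$. So the leaf through $x''+rv'$ contains a point $x_r+rv_r$ within $|x''-x'|$ of $x+rv$, where $v_r$ is normal at $x_r$. Convexity gives $\ip{x_r-x}{v_r-v}\ge0$, and hence
\[
|x_r-x|^2+r^2|v_r-v|^2\le|x''-x'|^2 .
\]
Moreover $P(x_r+v_r)=P(x''+v')$, again by Lemma~\ref{homothety}. Let $r\to\infty$ along a sequence for which $x_r$ converges.
\end{proof}

Let $A=Z\oplus E$, and extend $f_y$ to $g_y=f_y\circ\pr_K\colon A\to Y$, where $\pr_K$ is the foot point projection.

\begin{Lem}\label{extend}
For $y\ne0$ the fibres of $g_y$ form an equidistant decomposition of $A$.
\end{Lem}

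\begin{proof}
Let $e\in A$ be normal to $K$ at $x$, let $f_y(x')=f_y(x)$, and let $x''\in K$. As $\pr_K$ is $1$-Lipschitz, it suffices to find $\bar x\in K$ at which $e$ is normal, with $f_y(\bar x)=f_y(x'')$ and $|\bar x-x|\le|x''-x'|$.

By Lemma~\ref{inN} there are bounded $u_\eps\in K$ and $y_\eps\in N$ with $P(u_\eps+y_\eps)=P(x+y+\eps e)$. Let $\eps\to0$ along a sequence for which they converge, to $u$ and $\tilde y$ say. Then $P(u+\tilde y)=P(x'+y)$. By Lemma~\ref{lift} there is $u''\in K$ with
\[
P(u''+\tilde y)=P(x''+y),\qquad|u''-u|\le|x''-x'| .
\]
Apply Lemma~\ref{lift} again, to the normals $y+\eps e$ at $x$ and $y_\eps$ at $u_\eps$ and $u''$. This gives $x_\eps\in K$ with
\[
P(x_\eps+y+\eps e)=P(u''+y_\eps),\qquad|x_\eps-x|\le|u''-u_\eps| .
\]
The vector $y+\eps e$ is normal at $x_\eps$, and hence so is $e$. Any limit point $\bar x$ of the $x_\eps$ has the required properties.
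\end{proof}

\begin{Prop}\label{standard}
For each $y\in N$ there are a subspace $D_y\subset Z$ and a discrete group of isometries of $D_y$ such that two points of $K$ have the same image under $f_y$ if and only if their projections to $D_y$ lie in the same orbit.
\end{Prop}

\begin{proof}
First let $y\ne0$, and let $q\colon A\to B$ be the submetry whose leaves are the fibres of $g=g_y$. Consider all limits $(g',q')$ of $Z$-translates of the pair $(g,q)$. Here $q'\colon A\to B'$ is a submetry with $\dim B'\le\dim B$, and $g'$ is constant on its leaves.

Each $q'$ is constant on the normal rays of $K$ in $A$. So outside $K$ horizontal segments are perpendicular to the gradient of the distance from $K$. Consequently:
\begin{equation}\label{stay}
\text{horizontal segments starting in $K$ stay in $K$.}
\end{equation}
In particular, horizontal rays starting in $K$ are parallel to $Z$.

Choose $(g',q')$ such that $B'=\R^j\times B''$ with $j$ maximal. By Lemma~\ref{split} and \eqref{stay}, $q'$ is the product of an isometry on a subspace $J\subset Z$ and a submetry $q''\colon J^\perp\to B''$. The space $B''$ is compact. Otherwise it contains a ray, and we lift this ray to $K$ and translate along it. In the limit the second factor contains a line, and the splitting theorem contradicts the maximality of $j$.

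Suppose $B''$ is not a point. By Proposition~\ref{rays} and \eqref{stay}, the horizontal space of $q''$ is contained in $Z$ at a dense set of regular points in the interior of $K$, and so at all of them. For such a point $x$, the set of $e\in E$ with $x+e$ in the interior of $K$ and $q''(x+e)=q''(x)$ is relatively open and closed. By density, $q'|_K$ does not depend on the $E$-coordinate. So $q''$ restricts to a submetry from $Z\cap J^\perp$ onto $B''$, and we apply Proposition~\ref{limit} to this restriction.

After passing to a further limit, we conclude that $g'|_K$ factors through the projection onto a subspace $D_y\subset Z$ with $\dim D_y=\dim B'\le\dim B$. If $B''$ is a point this holds with $D_y=J$. By (R1), $g$ is a limit of $Z$-translates of $g'$. So $g|_K$ factors through the same projection.

By \eqref{stay}, $q$ now restricts to a submetry $D_y\to B$. Hence the dimensions are equal, and Theorem~\ref{known}(f) gives the claim.

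It remains to treat $y=0$. The map $f_0$ does not depend on the $E$-coordinate: by continuity if $N\ne0$, and by Lemma~\ref{inN} if $N=0$. As $f_0$ is a submetry onto $Y_0$, the fibres of $g_0$ are equidistant. So the same proof applies.
\end{proof}

In particular, the leaf through a point $p\in Z\oplus N$ contains $p+K_1$. Horizontal segments starting at $p$ are therefore perpendicular to $E$. Thus \emph{$P$ restricts to a submetry $Z\oplus N\to Y$}. From now on $P$ denotes this restriction, and $K=Z$.

\section{Screw Motions}

For $p\in Z\oplus N$ define $h_p\colon Z\to Y$ by $h_p(v)=P(p+v)$. Since $P$ is $1$-Lipschitz,
\begin{equation}\label{close}
\sup_{v\in Z}d(h_p(v),h_{p'}(v))\le|p-p'| .
\end{equation}
We show that $h_p$ is determined by $P(p)$ up to a rotation. We then show that \eqref{close} excludes small rotations, because these move distant points by a definite amount.

\begin{Lem}\label{rotation}
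If $P(p)=P(p')$, then $h_{p'}=h_p\circ g$ for some $g\in\mathrm O(Z)$.
\end{Lem}

\begin{proof}
By Lemma~\ref{lift}, the maps $h_p$ and $h_{p'}$ have the same image, and the distance between the fibres over two given values is the same for both. So they define submetries onto the same space. By Proposition~\ref{standard}, each is an orthogonal projection followed by the universal covering of this flat orbifold. Both send $0$ to the same point, so the two coverings differ by a linear isometry. We extend it to $Z$.
\end{proof}

\begin{Lem}\label{expansive}
For every $p$ there is $\eps>0$ with the following property. If $g\in\mathrm O(Z)$ and $\sup_vd(h_p(gv),h_p(v))<\eps$, then $h_p\circ g=h_p$.
\end{Lem}

\begin{proof}
Write $h=h_p$, and let $D$ be the corresponding subspace from Proposition~\ref{standard}. Suppose that $h\circ g_i\ne h$ but $h\circ g_i\to h$ uniformly. We may assume that $g_i$ converges to some $g$. Then $h\circ g=h$, and replacing $g_i$ by $g^{-1}g_i$ we may assume $g_i\to I$. The linear maps $T_i=\pr_D\circ(g_i-I)$ tend to zero and are nonzero, and $h(g_iv)=h(v+T_iv)$.

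Near a point with trivial isotropy, $h|_D$ is injective. So there are $\delta,\eta>0$ and a point $v\in Z$ such that
\begin{equation}\label{move}
d(h(v+a),h(v))>\eta\quad\text{for all }a\in D\text{ with }\delta\le|a|\le3\delta .
\end{equation}
By (R2) there is $R$ such that every ball of radius $R$ in $Z$ contains a point $v$ satisfying \eqref{move}.

Choose $u_i$ with $|T_iu_i|=2\delta$, and choose $v_i$ within $R$ of $u_i$ satisfying \eqref{move}. For large $i$ we have $\delta\le|T_iv_i|\le3\delta$. Hence $d(h(g_iv_i),h(v_i))>\eta$, a contradiction.
\end{proof}

\begin{Prop}\label{translate}
The translations in $Z$ permute the connected components of the leaves of $P$.
\end{Prop}

\begin{proof}
By \eqref{close} and the last two lemmas, $p\mapsto h_p$ is locally constant on every leaf. So a translation maps each component into a leaf, and hence into a component. The same holds for its inverse.
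\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
The condition is sufficient, since cones, products and compositions of submetries are submetries. We prove the precise statement.

Let $P\colon Z\oplus N\to Y$ be as above, and write $P=P_1\circ P_0$ as in Theorem~\ref{known}(e). The leaves of $P_0$ are permuted by the translations in $Z$. By Lemma~\ref{homothety} they are also permuted by the homotheties of $N$ with positive ratio.

Let $W$ be the orthogonal complement of $D_0$ in $Z$. The leaves of $P_0$ contained in $Z$ are the cosets of $W$. The projection to $Z$ maps leaves of $P$ into leaves of $P$, so it maps each leaf of $P_0$ into such a coset. By translation invariance, $P_0$ is therefore the product of the identity of $D_0$ and a submetry $P'$ on $W\oplus N$, of which $W$ is a leaf. As $P'$ is a submetry, each of its leaves meets every slice $\{w\}\times N$.

We need the counterpart of Lemma~\ref{lift} for slices. Let $P'(w,y)=P'(w',y')$ and $y''\in N$. We claim that there is $\bar y\in N$ with
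\begin{equation}\label{slice}
P'(w,\bar y)=P'(w',y''),\qquad|\bar y-y|\le|y''-y'| .
\end{equation}
Indeed, for $r>0$ the leaf through $(w',ry'')$ contains a point $(w_r,ry_r)$ within $r|y''-y'|$ of $(w,ry)$. Then $P'(w_r,y_r)=P'(w',y'')$, and we let $r\to0$.

By \eqref{slice}, the leaves of $P'$ cut out an equidistant decomposition of each slice. By translation invariance this is the same decomposition of $N$ for all $w$. It is invariant under homotheties and has $0$ as a leaf. So it is given by the cone $Q\colon N\to C\Sigma$ over a submetry from the unit sphere of $N$.

For $w\in W$ define $\psi_w$ by
\[
\psi_w(Q(y))=Q(y')\quad\Longleftrightarrow\quad P'(w,y)=P'(0,y').
\]
By \eqref{slice} this is an isometry of $C\Sigma$, and it fixes the apex. If $P'(w,y)=P'(0,y')$, then $P'(w+u,y)=P'(u,y')$ by translation invariance. So $\psi_{w+u}=\psi_u\psi_w$. The homomorphism $\psi$ has closed graph and $\Isom(\Sigma)$ is compact, so $\psi$ is continuous.

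The leaves of $P'$ are the level sets of $(w,y)\mapsto\psi_w(Q(y))$. These are the preimages of the orbits of the screw motions on $W\times C\Sigma$. Hence the base of $P_0$ is $D_0\times\bigl((W\times C\Sigma)/W\bigr)$, and $P_1$ is the required discrete submetry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $K$ be the minimal set chosen in Section~3 for the original submetry. The assertion on homotheties is Lemma~\ref{homothety}. The image $Y_0$ is not affected by the normalization. By Proposition~\ref{standard} for $y=0$, it is a compact quotient of $D_0$ by a discrete group. If $Y$ is compact there are no normal rays, so $Y=Y_0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{D}]
Let $Q'\colon\R^{m'}\to C\Sigma$ be the cone over a transnormal submetry, and use it in place of $Q$. For $c\in C\Sigma$ the map $w\mapsto\psi_{-w}c$ is a smooth map into one stratum of $C\Sigma$, since the strata are smooth Riemannian manifolds \cite[Thm.~1.2]{LW}. Over a stratum, $Q'$ is a $C^1$ submersion from a submanifold \cite[\S1.2]{KL}. So each set $\{(w,y):Q'(y)=\psi_{-w}c\}$ is a manifold. The leaves of the composed submetry onto $Y$ are locally finite disjoint unions of such sets.
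\end{proof}

\subsection*{Open Questions}

Theorem~\ref{A} is a reduction to spheres and says nothing about the submetries $S^{m-1}\to\Sigma$ themselves. In particular the question of Kapovitch and Lytchak remains open for spheres.

We have also not shown that $\Sigma$ can always be chosen so that the discrete submetry in Theorem~\ref{A} is the quotient by a group. Theorem~\ref{B} gives this for compact $Y$.

Finally, we have classified leaf spaces and not the decompositions themselves. It would be interesting to know which compact flat orbifolds occur when the leaves are connected. Products of spirals give all rectangular boxes, and we know no other examples.

\begin{thebibliography}{GW01}
\bibitem[Bol]{Bol} C.~Boltner, \emph{On the structure of equidistant foliations of Euclidean space}, Dissertation, Augsburg, 2007, arXiv:0712.0245.
\bibitem[CG]{CG} J.~Cheeger and D.~Gromoll, \emph{On the structure of complete manifolds of nonnegative curvature}, Ann. of Math. 96 (1972).
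\bibitem[Fed]{Fed} H.~Federer, \emph{Curvature measures}, Trans. Amer. Math. Soc. 93 (1959).
\bibitem[GH]{GH} W.~Gottschalk and G.~Hedlund, \emph{Topological Dynamics}, Amer. Math. Soc., 1955.
\bibitem[GW97]{GW1} D.~Gromoll and G.~Walschap, \emph{Metric fibrations in Euclidean space}, Asian J. Math. 1 (1997).
\bibitem[GW01]{GW2} D.~Gromoll and G.~Walschap, \emph{The metric fibrations of Euclidean space}, J. Differential Geom. 57 (2001).
\bibitem[KL]{KL} V.~Kapovitch and A.~Lytchak, \emph{The structure of submetries}, Geom. Topol. 26 (2022), arXiv:2007.01325.
\bibitem[Lan]{Lan} C.~Lange, \emph{Orbifolds from a metric viewpoint}, Geom. Dedicata 209 (2020).
\bibitem[Ly02]{Lyt1} A.~Lytchak, \emph{Allgemeine Theorie der Submetrien und verwandte mathematische Probleme}, Bonner Math. Schriften 347, 2002.
\bibitem[Ly24]{Lyt2} A.~Lytchak, \emph{Some regularity results for submetries}, Ann. Global Anal. Geom. (2024).
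\bibitem[LW]{LW} A.~Lytchak and B.~Wilking, \emph{Smoothness of submetries}, arXiv:2411.15324.
\bibitem[Mol]{Mol} P.~Molino, \emph{Riemannian Foliations}, Birkh\"auser, 1988.
\bibitem[SW]{SW} L.~Speran\c ca and S.~Weil, \emph{Metric foliations on the Euclidean space}, arXiv:1806.09580.
\bibitem[Suk]{Suk} D.~Sukhorebska, \emph{Submetry onto one-dimensional space}, arXiv:2604.20562.
\bibitem[Ter]{Ter} C.-L.~Terng, \emph{Isoparametric submanifolds and their Coxeter groups}, J. Differential Geom. 21 (1985).
\end{thebibliography}

\end{document}
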